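\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\en}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\PP}{\mathcal P}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wk}{\operatorname{wk}}
\newcommand{\wck}{\operatorname{wck}}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\setsep}{;\,}

\begin{document}

\title[Equivalence of measures of weak non-compactness]{Equivalence of measures of weak non-compactness in spaces not containing $\ell^1$}
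\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the separable Banach spaces not containing $\ell^1$ in which the two standard measures of weak non-compactness are equivalent. They are the spaces with an equivalent norm whose dual norm is additive along Mackey-null nets. For such a norm the measures coincide and the space is an M-ideal in its bidual. We also give a formula for the best constant of equivalence. As an application we decide the question for all separable C$^*$-algebras and all separable $L^1$-preduals.
\end{abstract}

\maketitle

\section{Introduction}

Two methods of measuring weak non-compactness are in common use. The first, due to De Blasi \cite{DB}, asks how well a set can be approximated by weakly compact sets. The second asks how far the weak$^*$ closure of the set reaches into the bidual. It is the basis of the quantitative forms of the theorems of Krein, Eberlein--\v Smulyan and Gantmacher, see for instance \cite{FHMZ,AC}. This paper is about the spaces in which the two methods give comparable answers.

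All Banach spaces will be real. A complex space is identified with the underlying real space, which does not affect the quantities below. For a nonempty bounded subset $A$ of a Banach space $X$ put
\begin{align*}
\omega(A)&=\inf\{r>0\setsep A\subset W+rB_X\text{ for some weakly compact }W\subset X\},\\
\wk(A)&=\sup\{\dist(z,X)\setsep z\in\wscl A\},\\
\wck(A)&=\sup\{\dist(\operatorname{clust}_{w^*}(x_n),X)\setsep (x_n)\text{ is a sequence in }A\},
\end{align*}
where closures and sets of cluster points are taken in $(X^{**},w^*)$. Each of these numbers vanishes exactly for relatively weakly compact sets. One has $\wck\le\wk\le2\wck$ and $\wk\le\omega$, see \cite{AC}. So the issue is the size of
$$\kappa(X)=\inf\{c>0\setsep \omega(A)\le c\wk(A)\text{ for every bounded }A\subset X\},$$
where $\inf\emptyset=\infty$. We say that \emph{the measures are equivalent in $X$} if $\kappa(X)<\infty$.

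The known positive results were obtained by Ka\v cena, Kalenda and Spurn\'y, by Hamhalter and Kalenda, and by Hamhalter, Kalenda, Peralta and Pfitzner.

\begin{thma}\cite{KKS,HK,HKPP}\label{T:A}
The equalities $\omega=\wk=\wck$ hold in $L^1(\mu)$, in $c_0(\Gamma)$, in the spaces of nuclear operators $N(\ell^q(\Lambda),\ell^p(J))$ for $1<p,q<\infty$, and in preduals of von Neumann algebras and of JBW$^*$-triples.
\end{thma}

A construction of Astala and Tylli goes in the opposite direction, as Angosto and Cascales observed.

\begin{thma}\cite{AT,AC}
There is a Banach space $X$ with $\kappa(X)=\infty$.
\end{thma}

For Schur spaces the question is tied to quantitative forms of the Schur property \cite{Kal}. Recent work on operators between $C(K)$ spaces \cite{AN,CCN} compares $\omega$ with the weak essential norm. The results in Theorem~\ref{T:A} depend on the special structure of each space, and they leave open what the equivalence means in general.

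\begin{problem}\label{P:1}
Which Banach spaces $X$ satisfy $\kappa(X)<\infty$?
\end{problem}

Hamhalter and Kalenda \cite[Problems 1--4]{HK} singled out the following cases. The first of them goes back to \cite[Question 11.1]{KKS}.

\begin{problem}\label{P:2}
Are the measures equivalent in $C(K)$ spaces? In the space of compact operators on a Hilbert space? In C$^*$-algebras?
\end{problem}

We solve Problem~\ref{P:1} for separable spaces not containing $\ell^1$. In this class the equivalence turns out to be a very restrictive geometric property, and it can always be turned into equality by a renorming. The separable cases of Problem~\ref{P:2} are then settled as applications.

\section{Main results}

For $A,S\subset X$ we write
$$A\prec S\quad\text{if }A\subset W+S\text{ for some weakly compact set }W\subset X.$$
A \emph{slice} of a set $D$ is a nonempty set of the form $\{x\in D\setsep x^*(x)>t\}$ with $x^*\in X^*$. A net in $X^*$ is \emph{Mackey-null} if it tends to zero uniformly on each weakly compact subset of $X$. The space $X$ is \emph{M-embedded}, or an M-ideal in its bidual, if $\norm{x^*+\xi}=\norm{x^*}+\norm\xi$ whenever $x^*\in X^*$ and $\xi\in X^\perp\subset X^{***}$, see \cite[Chapter III]{HWW}.

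\begin{thm}\label{T:main}
Let $X$ be a separable Banach space not containing $\ell^1$. The following assertions are equivalent.
\begin{itemize}
\item[(i)] The measures $\omega$ and $\wk$ are equivalent in $X$.
\item[(ii)] $X$ has an equivalent norm for which $\omega=\wk=\wck$.
\item[(iii)] $X$ has an equivalent norm whose unit ball $B$ satisfies $B\prec S$ for every slice $S$ of $B$.
\item[(iv)] $X$ has an equivalent norm such that
$$\lim_\alpha\bigl(\norm{x^*+y^*_\alpha}-\norm{y^*_\alpha}\bigr)=\norm{x^*}$$
for every $x^*\in X^*$ and every bounded Mackey-null net $(y_\alpha^*)$ in $X^*$.
\end{itemize}
Moreover, any norm as in {\rm(iii)} or {\rm(iv)} has the property in {\rm(ii)} and makes $X$ an M-embedded space.
\end{thm}

The assumption on $\ell^1$ is needed: $\ell^1$ satisfies (i), while (iii) and (iv) force $X^*$ to be separable. The second result determines the best constant for the original norm.

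\begin{thm}\label{T:constant}
Let $X$ be a separable Banach space not containing $\ell^1$. Then $\kappa(X)$ is the infimum of all $c>0$ for which there is a weak$^*$ lower semicontinuous seminorm $\nu\le c\norm\cdot$ on $X^*$ such that
\begin{equation}\label{eq:M}
\liminf_\alpha\bigl(\nu(x^*+y^*_\alpha)-\norm{y_\alpha^*}\bigr)\ge\nu(x^*)
\end{equation}
for every $x^*\in X^*$ and every bounded Mackey-null net $(y_\alpha^*)$ in $X^*$.
\end{thm}

These statements have a model in the theory of subspaces of $c_0$. With weak$^*$-null sequences in place of Mackey-null nets, the condition in (iv) becomes property $(m_1^*)$ of Kalton and Werner \cite{KW}, and \eqref{eq:M} corresponds to the Lipschitz weak$^*$ Kadec--Klee property of Godefroy, Kalton and Lancien \cite{GKL}. Up to renorming, each of the two properties characterizes the subspaces of $c_0$ among separable spaces. The Mackey topology was already used to estimate $\omega$ in \cite{KKS}.

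\begin{cor}\label{C:structure}
Let $X$ be a separable Banach space not containing $\ell^1$, and suppose that $\kappa(X)<\infty$.
\begin{itemize}
\item[(a)] $X$ is isomorphic to an M-embedded space. Hence $X^*$ is separable, $X$ has Pe\l czy\'nski's property $(u)$, and every non-reflexive closed subspace of $X$ contains $c_0$.
\item[(b)] $\kappa(X/Y)\le\kappa(X)$ for every closed subspace $Y$ of $X$.
\end{itemize}
\end{cor}

Thus the measures are not equivalent in any separable non-reflexive space containing neither $c_0$ nor $\ell^1$. This includes the James space, the James tree space and every non-reflexive space with separable bidual. Example~\ref{ex} shows that being M-embedded is not sufficient for the equivalence, and that the equivalence does not pass to subspaces.

For a C$^*$-algebra $\A$ define closed ideals $I_n$ as follows. Let $I_0=\{0\}$, and let $I_{n+1}/I_n$ be the closed ideal of $\A/I_n$ generated by its minimal projections. Here a nonzero projection $e$ of an algebra $\mathcal B$ is minimal if $e\mathcal Be=\mathbb Ce$. This is the beginning of the Cantor--Bendixson sequence of \cite{GK}.

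\begin{thm}\label{T:concrete}\
\begin{itemize}
\item[(a)] Let $1<p,q<\infty$ and $X=K(\ell^p,\ell^q)$. For every bounded $A\subset X$,
$$\omega(A)=\wk(A)=\wck(A)=\sup\{\dist(T,X)\setsep T\in\overline A^{WOT}\},$$
the closure being taken in the weak operator topology of $L(\ell^p,\ell^q)$.
\item[(b)] For a separable C$^*$-algebra $\A$ the following are equivalent: $\kappa(\A)<\infty$; $I_n=\A$ for some $n$; $\A$ is isomorphic as a Banach space to a complemented subspace of $K(\ell^2)$. Moreover, $\omega=\wk$ in $\A$ if and only if $\A$ is $*$-isomorphic to a subalgebra of $K(\ell^2)$.
\item[(c)] The measures are equivalent in a separable infinite-dimensional real $L^1$-predual if and only if it is isomorphic to $c_0$.
\end{itemize}
\end{thm}

The proofs rest on convex sets which we call flat. Section~\ref{s:flat} shows that a flat set yields the equivalence. Section~\ref{s:construction} contains the converse, which is the main step. In Section~\ref{s:renorming} we improve a flat set to a norm and prove Theorems~\ref{T:main} and~\ref{T:constant}. The last section treats concrete spaces.

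\section{Flat sets}\label{s:flat}

The relation $\prec$ is transitive and is not affected by translating either set. For fixed $S$, the sets $A\prec S$ are stable under finite unions. If $A\prec S$ and $S$ is closed and convex, then $\overline{\operatorname{conv}}A\prec S$ by Krein's theorem. If $S$ is bounded and $W$ is weakly compact, then
\begin{equation}\label{eq:closure}
A\subset W+S\quad\Longrightarrow\quad\wscl A\subset W+\wscl S.
\end{equation}
In particular, $A\prec S$ implies $\wk(A)\le\wk(S)$. We write $\sigma_S(x^*)=\sup_{x\in S}x^*(x)$.

A nonempty bounded closed convex set $D\subset X$ will be called \emph{flat} if $B_X\prec U$ for every nonempty relatively weakly open set $U\subset D$. It is enough to check this for slices. Indeed, by Bourgain's lemma \cite[Lemma II.1]{GGMS} every such $U$ contains a convex combination $\sum\lambda_iS_i$ of slices of $D$, and $B_X\prec S_i$ for all $i$ implies $B_X\prec\sum\lambda_iS_i$.

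We begin with a separation argument and the resulting dual description of flatness.

\begin{lemma}\label{L:sep}
Let $T\subset X$ be nonempty, bounded, closed and convex, and let $s>0$. If $sB_X\not\prec T$, then there is a Mackey-null net $(y_\alpha^*)$ of norm-one functionals with $\sigma_T(y^*_\alpha)<s$ for all $\alpha$.
\end{lemma}

\begin{proof}
Let $T\subset rB_X$. For an absolutely convex weakly compact set $W$, the closed convex set $W+T$ does not contain $sB_X$. Hence there is a norm-one functional $y_W^*$ with $\sigma_W(y^*_W)+\sigma_T(y^*_W)<s$. Then $\sigma_T(y_W^*)<s$ and $\sigma_W(y_W^*)\le s+r$. Direct the sets $W$ by inclusion. If $W\supset nW_0$, then $\sigma_{W_0}(y_W^*)\le(s+r)/n$, so the net is Mackey-null.
\end{proof}

\begin{lemma}\label{L:dual}
Let $D\subset X$ be nonempty, bounded, closed and convex.
\begin{itemize}
\item[(a)] If $D$ is flat, then \eqref{eq:M} holds with $\nu=\sigma_D$.
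\item[(b)] If \eqref{eq:M} holds with $\nu=\sigma_D$, then $\theta^{-1}D$ is flat for every $\theta\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S=\{x\in D\setsep x^*(x)>\sigma_D(x^*)-\ep\}$ and $B_X\subset W+S$ with $W$ weakly compact. For every $y^*\in X^*$,
$$\sigma_D(x^*+y^*)\ge\sigma_D(x^*)-\ep+\sigma_S(y^*)\ge\sigma_D(x^*)-\ep+\norm{y^*}-\sigma_W(y^*).$$
This gives \eqref{eq:M}.

(b) Every slice of $D$ contains a set $T=\{x\in D\setsep x^*(x)\ge\sigma_D(x^*)-\ep\}$ with $\ep>0$. So it suffices to show that $\theta B_X\prec T$. Otherwise take a net as in Lemma~\ref{L:sep} with $s=\theta$. Let $D\subset rB_X$ and $t=r/\ep$. The functional $tx^*+y_\alpha^*$ is at most $t\sigma_D(x^*)+\theta$ on $T$, and at most $t\sigma_D(x^*)-t\ep+r=t\sigma_D(x^*)$ on $D\setminus T$. Hence $\sigma_D(tx^*+y^*_\alpha)\le\sigma_D(tx^*)+\theta$, contrary to \eqref{eq:M}.
\end{proof}

The inequality in the next lemma is a form of the $M(1,s)$-inequality studied by Cabello and Nieto \cite{CN}. The way it yields separability of the dual is standard.

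\begin{lemma}\label{L:bidual}
Let $D\subset X$ be flat.
\begin{itemize}
\item[(a)] $\sup\{(x^*+\xi)(z)\setsep z\in\wscl D\}\ge\sigma_D(x^*)+\norm\xi$ for $x^*\in X^*$ and $\xi\in X^\perp$.
\item[(b)] There is an equivalent norm on $X$ whose unit ball contains $B_X$ and is flat (with respect to the original norm).
\item[(c)] If $X$ is separable, then so is $X^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $S$ be the slice used in the proof of Lemma~\ref{L:dual}(a) and let $z\in B_{X^{**}}$. By \eqref{eq:closure} there is $e\in\wscl S\cap(z+X)$. Then $(x^*+\xi)(e)\ge\sigma_D(x^*)-\ep+\xi(z)$.

(b) Every slice of $\overline{D-D+B_X}$ contains a translate of a slice of $D$. So this set is flat.

(c) Let $\abs\cdot$ be the norm from (b), and use the same symbol for its dual norms. By (a), $\abs{x^*+\xi}\ge\abs{x^*}+\norm\xi$. Suppose that a net in the sphere $\Sigma=\{x^*\setsep\abs{x^*}=1\}$ converges weak$^*$ to $x^*\in\Sigma$. Its weak$^*$ cluster points in $X^{***}$ have the form $x^*+\xi$ with $\xi\in X^\perp$ and $\abs{x^*+\xi}\le1$, so $\xi=0$. Thus the weak and weak$^*$ topologies agree on $\Sigma$. As $\Sigma$ is weak$^*$ separable, it is weakly separable, and so $X^*$ is separable.
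\end{proof}

When $X^*$ is separable we fix a dense sequence $(x_n^*)$ in $B_{X^*}$ and put
$$\rho(z)=\sum_{n=1}^\infty2^{-n}\abs{z(x_n^*)},\qquad z\in X^{**}.$$
This norm induces the weak$^*$ topology on bounded subsets of $X^{**}$.

\begin{prop}\label{P:suff}
If $X$ is separable and $cB_X$ contains a flat set, then $\omega(A)\le c\wk(A)$ and $\wk(A)=\wck(A)$ for every bounded $A\subset X$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:bidual}(c) the norm $\rho$ is available. In particular every point of $\wscl A$ is the weak$^*$ limit of a sequence in $A$, so $\wk(A)=\wck(A)$.

Let $D\subset cB_X$ be flat. Call a weak$^*$ compact set $L\subset X^{**}$ \emph{good} if for every nonempty relatively weakly open $U\subset D$ there is a weakly compact $W\subset X$ with $L\subset W+\wscl U$. Compact subsets and finite unions of good sets are good. By \eqref{eq:closure}, $x+B_{X^{**}}$ is good for every $x\in X$.

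\smallskip
\emph{Claim. Let $F\subset L$ be weak$^*$ compact sets. If $F$ is good and every compact subset of $L\setminus F$ is good, then $L$ is good.}

We may assume that $\emptyset\ne F\ne L$. Let $R$ be the $\rho$-diameter of $L$. For $m\ge0$, write the compact set
$$\{z\in L\setsep 2^{-m-1}R\le\dist_\rho(z,F)\le2^{-m}R\}$$
as a finite union of nonempty compact sets of $\rho$-diameter at most $2^{-m}$. If there are only finitely many pieces altogether, we are done. Otherwise enumerate them as $L_1,L_2,\dots$. Then $L\setminus F=\bigcup_nL_n$, and there are $f_n\in F$ with
$$\ep_n:=\sup_{z\in L_n}\rho(z-f_n)\to0.$$

Given $U$, find a weakly compact $W_0$ with $F\subset W_0+\wscl U$. Write $f_n=w_n+e_n$ with $w_n\in W_0$ and $e_n\in\wscl U$. The set $U_n=\{u\in U\setsep\rho(u-e_n)<1/n\}$ is nonempty and relatively weakly open in $D$. Hence $L_n\subset W_n+\wscl{U_n}$ for a weakly compact $W_n\subset X$. After intersecting $W_n$ with the weak$^*$ compact set $L_n-\wscl{U_n}$, we may assume that it is contained in this set. Then the sets $W_n$ are uniformly bounded and
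$$\rho(w-w_n)\le\ep_n+1/n\quad\text{for }w\in W_n.$$
It follows that $W=\bigcup_{n\ge0}W_n$ is a bounded $\rho$-compact subset of $X$. So $W$ is weakly compact, and $L\subset W+\wscl U$. The claim is proved.

\smallskip
Now suppose that $\wk(A)<1$ and put $L=\wscl A$. Then $L\subset\bigcup_n(x_n+B_{X^{**}})$, where $(x_n)$ is dense in $X$. Let $G$ be the set of points of $L$ which have a good compact neighbourhood in $L$. It is open in $L$, and its compact subsets are good. Assume that $F=L\setminus G$ is nonempty. By the Baire theorem, some point of $F$ has a compact neighbourhood $N$ in $L$ such that $N\cap F\subset x_n+B_{X^{**}}$ for some $n$. The claim, applied to $N\cap F\subset N$, shows that $N$ is good. This is a contradiction.

Hence $L=G$ is good. Thus $A\subset W+cB_{X^{**}}$ for a weakly compact $W\subset X$, which gives $\omega(A)\le c$. The assertion follows by homogeneity.
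\end{proof}

\section{Construction of a flat set}\label{s:construction}

In this section $X$ is separable, does not contain $\ell^1$, and $\kappa(X)<c<\infty$. Put $C=cB_X$. Then
\begin{equation}\label{eq:hyp}
A\prec C\quad\text{whenever }A\text{ is bounded and }\wk(A)\le1.
\end{equation}
Our aim is to find a flat subset of $C$. By \eqref{eq:hyp}, a set with $\wk\le1$ can be moved into $C$ by a weakly compact perturbation. We record the possible limits of such perturbations along an ultrafilter, and then look for an ultrafilter which leaves as few possibilities as it can.

Fix a countable dense additive subgroup $\Gamma$ of $X$ and a free ultrafilter $\PP$ on $\en$. We say that a sequence of sets \emph{converges} to $z\in X^{**}$ if each weak$^*$ neighbourhood of $z$ contains all but finitely many of them. The absence of $\ell^1$ is used only through the following known fact.

\begin{lemma}\label{L:Pol}
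Let $\U$ be an ultrafilter on $\Gamma$, let $A\in\U$ be bounded, and let $z\in X^{**}$ be the weak$^*$ limit of $\U$. Then there are sets $G_n\in\U$, $G_n\subset A$, converging to $z$.
\end{lemma}

\begin{proof}
By the Odell--Rosenthal theorem \cite{OR}, the balls of $X^{**}$ are separable Rosenthal compacta in the weak$^*$ topology. By Pol's theorem \cite{Pol} (see also \cite[Theorem 7]{AvT}) such compacta are bisequential. This means that every convergent ultrafilter on them contains a sequence of sets converging to its limit. Apply this to the ultrafilter generated by $\U$ and intersect the sets with $A$.
\end{proof}

\begin{lemma}\label{L:union}
Let $(A_n)$ be uniformly bounded subsets of $X$ converging to $0$, and let $(x_n)$ be a bounded sequence in $X$. If $\wk(A_n)\le1$ for all $n$ and $\wk(\{x_n\setsep n\in\en\})\le1$, then $\wk\bigl(\bigcup_n(x_n+A_n)\bigr)\le1$.
\end{lemma}

\begin{proof}
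A point of the weak$^*$ closure of the union either belongs to some $x_n+\wscl{A_n}$ or is a weak$^*$ cluster point of $(x_n)$.
\end{proof}

We use two standard operations on ultrafilters on $\Gamma$, see \cite{HS}:
\begin{align*}
\lim\nolimits_{\PP}\U_n&=\{E\subset\Gamma\setsep\{n\setsep E\in\U_n\}\in\PP\},\\
\U*\V&=\{E\subset\Gamma\setsep\{x\in\Gamma\setsep E-x\in\V\}\in\U\}.
\end{align*}
If $f$ takes values in a compact Hausdorff space, its limits along these ultrafilters are $\lim_{n\to\PP}\lim_{\U_n}f$ and $\lim_{x\to\U}\lim_{y\to\V}f(x+y)$, respectively.

Call an ultrafilter $\U$ on $\Gamma$ \emph{admissible} if it converges weakly to $0$ and contains a bounded set $A$ with $\wk(A)\le1$. The principal ultrafilter at $0$ is an example. A \emph{correction} of an admissible $\U$ is a bounded map $e:E\to X$, where $E\in\U$, such that the set $\{x-e(x)\setsep x\in E\}$ is relatively weakly compact. Every correction has a weak limit along $\U$ in $X$, namely $-\lim_\U(x-e(x))$.

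For a bounded closed convex set $K\subset X$ let
$$K[\U]=\overline{\{\lim\nolimits_\U e\setsep e\text{ is a correction of }\U\text{ with values in }K\}},$$
with the closure taken in norm. A convex combination of corrections is a correction on the common domain. So $K[\U]$ is a closed convex subset of $K$, and it increases with $K$. By \eqref{eq:hyp}, $C[\U]\ne\emptyset$ for every admissible $\U$.

\begin{lemma}\label{L:conv}
If $\U$ and $\V$ are admissible, then so is $\U*\V$, and
$$C[\U*\V]\subset\bigl(C[\V]\bigr)[\U]\subset C[\U]\cap C[\V].$$
\end{lemma}

\begin{proof}
Choose a bounded set $\{x_n\setsep n\in\en\}\in\U$ with $\wk\le1$. By Lemma~\ref{L:Pol} there are uniformly bounded sets $G_n\in\V$ converging to $0$ with $\wk(G_n)\le1$. The set $\bigcup_n(x_n+G_n)$ belongs to $\U*\V$, and it has $\wk\le1$ by Lemma~\ref{L:union}. Clearly $\U*\V$ converges weakly to $0$, so it is admissible.

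Let $e:E\to C$ be a correction of $\U*\V$, and let $W$ be a weakly compact set containing $x-e(x)$ for all $x\in E$. The set $F=\{x\in\Gamma\setsep E-x\in\V\}$ belongs to $\U$. For $x\in F$ the map $y\mapsto e(x+y)$ on $E-x$ is a correction of $\V$, since $y-e(x+y)\in W-x$. Denote its limit by $e'(x)$. Then $e'(x)\in C[\V]$ and
$$x-e'(x)=\lim_{y\to\V}\bigl(x+y-e(x+y)\bigr)\in W.$$
So $e'$ is a correction of $\U$ with values in $C[\V]$, and $\lim_\U e'=\lim_{\U*\V}e$. This proves the first inclusion. The second one holds because $C[\V]\subset C$.
\end{proof}

Repeated use of $*$ may produce ultrafilters living on larger and larger balls. The hypothesis \eqref{eq:hyp} allows us to prevent this, and so to combine countably many ultrafilters.

\begin{lemma}\label{L:countable}\
\begin{itemize}
\item[(a)] For every admissible $\U$ there is an admissible $\U'$ which contains the set $\Gamma\cap(2c+1)B_X$ and satisfies $C[\U']\subset C[\U]$.
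\item[(b)] For every sequence $(\U_n)$ of admissible ultrafilters there is an admissible $\V$ with $C[\V]\subset\bigcap_nC[\U_n]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\U$ is principal, it is concentrated at $0$ and we take $\U'=\U$. Otherwise choose a correction $e:E\to C$ with $\wk(E)\le1$, and let $d\in C$ be its limit. Enumerate $E$ injectively as $(x_n)$ and choose $f(x_n)\in\Gamma$ with $\norm{f(x_n)-e(x_n)+d}\le1/n$. Then $f$ is a correction of $\U$ with limit $0$, bounded by $2c+1$. Since $f(E)\prec E$, we have $\wk(f(E))\le1$. Hence the image ultrafilter $\U'=f(\U)$ is admissible. If $e'$ is a correction of $\U'$, then $e'\circ f$ is a correction of $\U$ with the same limit. Thus $C[\U']\subset C[\U]$.

(b) Put $\V_1=\U_1'$ and $\V_{n+1}=(\V_n*\U_{n+1})'$. By (a) and Lemma~\ref{L:conv}, the sets $C[\V_n]$ decrease and $C[\V_n]\subset C[\U_n]$. The ultrafilter $\lim_\PP\V_n$ contains $\Gamma\cap(2c+1)B_X$ and converges weakly to $0$. By Lemma~\ref{L:Pol} it contains uniformly bounded sets $G_k$ converging to $0$. Each $G_k$ belongs to infinitely many $\V_n$. So we can choose $n_1<n_2<\cdots$ and $A_k\in\V_{n_k}$ with $A_k\subset G_k$ and $\wk(A_k)\le1$.

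The ultrafilter $\V=\lim_{k\to\PP}\V_{n_k}$ converges weakly to $0$ and contains $\bigcup_kA_k$. By Lemma~\ref{L:union} it is admissible. A $C$-valued correction $e$ of $\V$ is a correction of $\V_{n_k}$ for $\PP$-almost all $k$. Hence $\lim_\V e$ is the weak limit along $\PP$ of points of the sets $C[\V_{n_k}]$. These sets are weakly closed and decreasing, so $\lim_\V e$ belongs to all of them.
\end{proof}

\begin{prop}\label{P:nec}
The ball $C=cB_X$ contains a flat set.
\end{prop}

\begin{proof}
Let $D$ be the intersection of the sets $C[\U]$ over all admissible $\U$. As $X$ is hereditarily Lindel\"of, $D$ is the intersection of countably many of them. By Lemma~\ref{L:countable}(b), $D=C[\V]$ for some admissible $\V$. In particular $D\ne\emptyset$. For every admissible $\U$, Lemma~\ref{L:conv} now gives
\begin{equation}\label{eq:fixed}
D\subset C[\U*\V]\subset D[\U].
\end{equation}

Let $U\subset D$ be nonempty and relatively weakly open. We show that every ultrafilter $\W$ on $\Gamma$ containing $\Gamma\cap B_X$ has a member $A$ with $A\prec U$. By Lemma~\ref{L:Pol} there are sets $G_n\in\W$, $G_n\subset B_X$, converging to a point of $X^{**}$. Pick $x_n\in G_n$. The sets $G_n-x_n$ converge to $0$ and have $\wk\le1$. The ultrafilter $\U=\lim_\PP(\W-x_n)$ contains $\bigcup_{n\ge m}(G_n-x_n)$ for every $m$, so it is admissible by Lemma~\ref{L:union}.

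By \eqref{eq:fixed}, $\U$ has a correction $e:E\to D$ whose limit lies in $U$. After shrinking $E$ we have $e(E)\subset U$, and so $E\prec U$. Since $E\in\W-x_n$ for some $n$, the set $A=E+x_n$ is as required.

The sets $A\prec U$ are stable under subsets and finite unions. If $\Gamma\cap B_X$ were not among them, it would belong to an ultrafilter containing none of them. Hence $\Gamma\cap B_X\prec U$. Finally, every slice $S$ of $D$ contains the closure of a smaller slice $U$. Since $\Gamma\cap B_X$ is dense in $B_X$, we get $B_X\prec\overline U\subset S$. So $D$ is flat.
\end{proof}

\section{The renorming}\label{s:renorming}

Up to the end of Proposition~\ref{P:renorm} we assume that $X$ is separable and contains a flat set. By Lemma~\ref{L:bidual}, $X^*$ is separable and there is an equivalent norm $\abs\cdot$ whose unit ball $D$ is flat and satisfies $B_X\subset D\subset rB_X$ for some $r\ge1$. Put $s=\frac1{3r}$.

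Flatness says that $B_X$ can be placed near any one point of $D$ after a weakly compact perturbation. We first show that for $sB_X$ one perturbation serves finitely many points at once. This plays the role of the $n$-ball property of M-ideals.

\begin{lemma}\label{L:upgrade}
Let $T\subset X$ be bounded, closed and convex. If $B_{X^{**}}\subset X+\wscl T$, then $sB_X\prec T$.
\end{lemma}

\begin{proof}
Otherwise let $(y_\alpha^*)$ be as in Lemma~\ref{L:sep}. If $U\subset D$ is nonempty and relatively weakly open, then $B_X\prec U$, and so $\sigma_U(y^*_\alpha)>\frac12$ eventually. The weak$^*$ topology of $B_{X^*}$ is metrizable. Hence we can choose inductively a weak$^*$-null sequence $(y_n^*)$ of terms of the net such that all the sets
$$U_n=\{x\in D\setsep y_k^*(x)>\tfrac12\text{ for }k\le n\}$$
are nonempty. Take $z\in\bigcap_n\wscl{U_n}$. Then $\norm z\le r$, so $z/r=x+t$ with $x\in X$ and $t\in\wscl T$. Therefore
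$$\tfrac1{2r}\le y_n^*(x)+t(y_n^*)\le y_n^*(x)+s$$
for all $n$. Letting $n\to\infty$ gives a contradiction.
\end{proof}

\begin{lemma}\label{L:nball}
Let $F\subset D$ be finite and nonempty, let $\delta>0$, and put
$$T(F,\delta)=\{u\in X\setsep\rho(u)\le\delta\text{ and }\abs{d+u}\le1+\delta\text{ for all }d\in F\}.$$
Then $sB_X\prec T(F,\delta)$.
\end{lemma}

\begin{proof}
We verify the assumption of Lemma~\ref{L:upgrade}. Let $z\in B_{X^{**}}$. For $d\in F$ and $m\in\en$ apply flatness and \eqref{eq:closure} to the set $\{x\in D\setsep\rho(x-d)<\frac\delta{2m}\}$. This gives $u_m^d\in z+X$ with
$$\abs{d+u^d_m}\le1\quad\text{and}\quad\rho(u_m^d)\le\tfrac\delta{2m}.$$
Fix $d_0\in F$. Each sequence $(u_m^d-u_m^{d_0})_m$ lies in $X$ and is weakly null. By Mazur's theorem in $X^F$, there are convex coefficients $\lambda_m$ such that $\abs{\sum\lambda_m(u_m^d-u_m^{d_0})}\le\delta/2$ for all $d\in F$. The vector $u=\sum\lambda_mu_m^{d_0}$ belongs to $z+X$, and it satisfies $\rho(u)\le\delta/2$ and $\abs{d+u}\le1+\delta/2$ for $d\in F$.

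By the principle of local reflexivity, applied to the span of $F\cup\{u\}$, the vector $u$ is the weak$^*$ limit of a net $(u_\beta)$ in $X$ with $\abs{d+u_\beta}\le1+\delta$ for $d\in F$. Eventually $\rho(u_\beta)\le\delta$. So $u\in\wscl{T(F,\delta)}$.
\end{proof}

\begin{prop}\label{P:renorm}
There is an equivalent norm on $X$ whose unit ball $B$ satisfies $B\prec S$ for every slice $S$ of $B$.
\end{prop}

\begin{proof}
Let $(d_k)$ be dense in $D$ and put $T_n=T(\{0,\pm d_1,\dots,\pm d_n\},2^{-n})$ for $n\ge1$. These are decreasing symmetric subsets of $2D$, and
\begin{equation}\label{eq:Tn}
\lim_n\sup_{u\in T_n}\abs{d+u}\le\max(1,\abs d)\quad\text{for every }d\in X.
\end{equation}
For $d\in D$ this follows by density. For $\abs d>1$ use $\abs{d+u}\le\abs{d/\abs d+u}+\abs d-1$.

Let $(b_i)_{i\ge1}$ be dense in $sB_X$. By Lemma~\ref{L:nball} there are weakly compact sets $W_n$ and vectors $u_{n,i}\in T_n$ with $b_i-u_{n,i}\in W_n$ for $1\le n\le i$. Put also $u_{0,i}=b_i$ and $W_0=\{0\}$. By a \emph{string} we mean a finite, possibly empty, sum
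$$\sum_{j=1}^k\pm u_{n_j,i_j},\qquad 0\le n_1\le i_1<n_2\le i_2<\dots<n_k\le i_k.$$
Let $F_i$ be the finite set of values of the strings all of whose indices are at most $i$. By \eqref{eq:Tn} we can choose $N(i)>i$ such that
$$\abs{d+u}\le\max(1,\abs d)+2^{-i}\quad\text{for }d\in F_i,\ u\in T_{N(i)}.$$
Call a string \emph{sparse} if $n_{j+1}\ge N(i_j)$ for all $j<k$, and let $E$ be the set of values of sparse strings. Adding the terms one at a time we see that $\abs x\le2+\sum_{i\ge1}2^{-i}=3$ for $x\in E$. The set $E$ is symmetric and contains every $b_i$. Hence $B=\overline{\operatorname{conv}}E$ is the unit ball of an equivalent norm.

We claim that
\begin{equation}\label{eq:self}
E\prec\{y\in E\setsep\rho(y-d)\le\ep\}\quad\text{for all }d\in E\text{ and }\ep>0.
\end{equation}
Represent $d$ by a sparse string with last index $i$, taking $i=1$ for the empty string. Choose $m\ge N(i)$ with $2^{1-m}\le\ep$. Let $x\in E$ be given by a sparse string. Delete the terms with $i_j<m$; their sum lies in $F_m$. Among the remaining terms only the first can have $n_j<m$. If it does, replace $u_{n_j,i_j}$ by $u_{m,i_j}$, keeping the sign.

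The result is a sparse string with all $n_j\ge m$. Denote its value by $x'$. This string can be appended to the string of $d$, so $d+x'\in E$. Moreover, $\rho(x')\le\sum_{n\ge m}2^{-n}\le\ep$, and
$$x-x'\in F_m+\Bigl(\{0\}\cup\bigcup_{n<m}\pm(W_m-W_n)\Bigr).$$
The set on the right is weakly compact and does not depend on $x$. This proves \eqref{eq:self}.

Let $S=\{x\in B\setsep x^*(x)>t\}$ be a slice. Choose $d\in E$ and $t'$ with $x^*(d)>t'>t$. By \eqref{eq:self}, $E\prec S':=\{x\in B\setsep x^*(x)\ge t'\}$. As $S'$ is closed and convex, $B\prec S'\subset S$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T:main}.}
The implication (i)$\Rightarrow$(iii) follows from Propositions~\ref{P:nec} and~\ref{P:renorm}.

If a norm is as in (iii), then its unit ball is flat with respect to this norm. By Lemma~\ref{L:dual}(a) and the triangle inequality, it is as in (iv).

Suppose that a norm is as in (iv), and let $B$ be its unit ball. By Lemma~\ref{L:dual}(b), $\theta^{-1}B$ is flat with respect to this norm for each $\theta\in(0,1)$. Proposition~\ref{P:suff} gives $\omega=\wk=\wck$, which is (ii). Lemma~\ref{L:bidual}(a) gives $\norm{x^*+\xi}\ge\norm{x^*}+\theta\norm\xi$ for all such $\theta$, so $X$ is M-embedded.

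Finally, (ii)$\Rightarrow$(i) holds because a renorming changes each measure by at most a constant factor.\qed

\medskip

\noindent{\bf Proof of Theorem~\ref{T:constant}.}
If $c>\kappa(X)$, let $D\subset cB_X$ be the flat set from Proposition~\ref{P:nec}. By Lemma~\ref{L:dual}(a), the seminorm $\nu(x^*)=\frac12(\sigma_D(x^*)+\sigma_D(-x^*))$ has the required properties. Conversely, any $\nu$ as in the statement equals $\sigma_D$ for a nonempty closed convex set $D\subset cB_X$. Lemma~\ref{L:dual}(b) and Proposition~\ref{P:suff} show that $\kappa(X)\le c/\theta$ for every $\theta\in(0,1)$.\qed

\medskip

\noindent{\bf Proof of Corollary~\ref{C:structure}.}
Assertion (a) follows from Theorem~\ref{T:main}, Lemma~\ref{L:bidual}(c) and the properties of M-embedded spaces in \cite[Sections III.1 and III.3]{HWW}. For (b), note that $(X/Y)^*=Y^\perp$ is separable, so Theorem~\ref{T:constant} applies to $X/Y$. A Mackey-null net in $(X/Y)^*$ is Mackey-null in $X^*$. Hence it suffices to restrict the seminorm $\nu$ to $Y^\perp$.\qed

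\section{The case of concrete spaces}

We will repeatedly use the following consequence of \eqref{eq:M}. If $0$ lies in the Mackey closure of a bounded set $\Sigma\subset X^*$ and $\norm{y^*}\ge\delta$ for all $y^*\in\Sigma$, then
\begin{equation}\label{eq:step}
\sup_{y^*\in\Sigma}\nu(x^*+y^*)\ge\nu(x^*)+\delta\quad\text{for every }x^*\in X^*.
\end{equation}
For convex $\Sigma$ the Mackey closure equals the weak$^*$ closure, by the Mackey--Arens theorem.

Some C$^*$-algebras and $L^1$-preduals contain $\ell^1$. They will be handled by the next lemma, which holds for arbitrary Banach spaces. The James space $J$ consists of the null sequences for which the norm $\sup_{p_1<\dots<p_m}(\sum_i\abs{x(p_{i+1})-x(p_i)}^2)^{1/2}$ is finite.

\begin{lemma}\label{L:James}
If $X$ contains an isomorphic copy of $J$, then $\kappa(X)=\infty$.
\end{lemma}

\begin{proof}
The vectors $e_1+\dots+e_n$ form a weakly Cauchy sequence in $J$. Let $u_1,\dots,u_{2k}$ be convex combinations of them over successive blocks of indices. At the coordinate following the $i$-th block, the vector $\sum_l(-1)^lu_l$ has value $1$ for odd $i$ and $0$ for even $i$. So its norm is at least $\sqrt{2k-1}$. It therefore suffices to prove the following. If $\kappa(X)<c$ and $(x_n)$ is a weakly Cauchy sequence in $B_X$, then for each $k$ there are successive convex blocks $u_1,\dots,u_{2k}$ of $(x_n)$ with $\norm{\sum_i(-1)^iu_i}\le2c+1$.

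Let $z$ be the weak$^*$ limit of $(x_n)$, and let $A$ consist of the vectors
$$a(n_1,\dots,n_{2k})=\sum_{i=1}^{2k}(-1)^ix_{n_i},\qquad n_1<\dots<n_{2k}.$$
Any net in $A$ has a subnet along which an initial part of the indices is constant and the others tend to infinity. Hence $\wscl A\subset X+\{0,z\}$ and $\wk(A)\le1$. So there are vectors $w(n_1,\dots,n_{2k})$ in a weakly compact set with $\norm{a-w}\le c$ at each tuple. Define $w(n_1,\dots,n_{i-1})$ as the weak limit of $w(n_1,\dots,n_i)$ as $n_i$ runs along a free ultrafilter, and let $v_0$ be the last of these limits. The corresponding iterated weak$^*$ limit of $a$ is $0$, so $\norm{v_0}\le c$.

By Mazur's theorem we can choose, one after another, probability vectors $\lambda^1,\dots,\lambda^{2k}$ with finite successive supports such that the vectors
$$v_i=\sum\lambda^1_{n_1}\cdots\lambda^i_{n_i}\,w(n_1,\dots,n_i)$$
satisfy $\norm{v_i-v_{i-1}}\le\frac1{2k}$. For $u_i=\sum_n\lambda^i_nx_n$ we obtain
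$$\Bigl\|\sum_i(-1)^iu_i\Bigr\|\le c+\norm{v_{2k}}\le2c+1.\qedhere$$
\end{proof}

\noindent{\bf Proof of Theorem~\ref{T:concrete}.}
(a) By \cite[Proposition 3.1]{HK}, $X^{**}=L(\ell^p,\ell^q)$, and on bounded sets the weak$^*$ topology is the weak operator topology. This gives the formula for $\wk(A)$. If $p>q$, then $X$ is reflexive by Pitt's theorem, so assume that $p\le q$. By Proposition~\ref{P:suff} it is enough to show that $B_X$ is flat.

Let $P_n$ and $Q_n$ be the projections onto the first $n$ coordinates in $\ell^p$ and $\ell^q$. Put $\Phi_n(T)=Q_nTP_n$ and $\Psi_n(T)=(I-Q_n)T(I-P_n)$. By \cite[Lemmata 3.4 and 3.6]{HK}, both $\Phi_n$ and $\Phi_n^*$ converge strongly to the identity, and $I-\Psi_n$ has reflexive range. Since $\Phi_k\Psi_n=0$ for $n\ge k$, we get $\norm{\Psi_n^*\varphi}\to0$ for every $\varphi\in X^*$.

A slice $S$ of $B_X$ contains an operator $T_0$ with $T_0=\Phi_k(T_0)$ for some $k$. For $n\ge k$, $T\in B_X$ and $x\in\ell^p$,
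$$\norm{(T_0+\Psi_n(T))x}^q\le\norm{P_nx}^q+\norm{(I-P_n)x}^q\le\norm x^q.$$
Hence $T_0+\Psi_n(B_X)\subset S$ for large $n$. As $(I-\Psi_n)(B_X)$ is relatively weakly compact, $B_X\prec S$.

(b) We use the following facts from \cite[Theorems 1.2 and 1.4]{GK}. Each $I_{j+1}/I_j$ is $*$-isomorphic to an algebra of compact operators. Either $\A$ contains $C_0((0,1])$, or $\A$ is scattered. In the latter case all quotients of $\A$ are scattered, and every nonzero C$^*$-subalgebra of such a quotient has a minimal projection.

Suppose that $I_n=\A$. Each $I_{j+1}/I_j$ is a $c_0$-sum of at most countably many algebras $K(H_i)$ with $H_i$ separable. It is thus separable and nuclear, and by the Choi--Effros lifting theorem \cite{CE} the quotient map $I_{j+1}\to I_{j+1}/I_j$ has a bounded linear right inverse. So $\A$ is isomorphic as a Banach space to $\bigoplus_{j<n}I_{j+1}/I_j$. This is a block-diagonal, hence $1$-complemented, subspace of $K(\ell^2)$. By (a) and Corollary~\ref{C:structure}(b), the measures are equivalent in every complemented subspace of $K(\ell^2)$, and they are equal in every $1$-complemented one. In particular they are equal in $\A$ if $I_1=\A$, that is, if $\A$ is $*$-isomorphic to a subalgebra of $K(\ell^2)$.

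All remaining assertions of (b) follow once we show that
\begin{equation}\label{eq:height}
\kappa(\A)\ge2n\quad\text{whenever }I_n\ne\A.
\end{equation}
If $\A$ contains $C_0((0,1])$, then it contains $J$, and Lemma~\ref{L:James} applies. So let $\A$ be scattered. Then $\A^*$ is separable \cite{Chu}, and Theorem~\ref{T:constant} applies. Let $\nu\le c\norm\cdot$ be a seminorm satisfying \eqref{eq:M}. For $j\le n$ let $m_j$ be the supremum of $\nu$ over the states vanishing on $I_j$, where we identify functionals with their real parts. Then $m_0\le c$ and $m_n\ge0$.

Fix $j<n$. Every nonzero ideal of $\A/I_j$ contains a minimal projection, so $I_{j+1}/I_j$ is an essential ideal. Hence a faithful non-degenerate representation of this ideal extends to a faithful representation of $\A/I_j$. Let $N$ be the convex hull of the corresponding vector states, viewed as states of $\A$. By \cite[3.4.2]{Dix}, its weak$^*$ closure contains all states vanishing on $I_j$. Every $\psi\in N$ has norm one on $I_{j+1}$. So if a state $\varphi$ vanishes on $I_{j+1}$, then $\norm{\psi-\varphi}=2$ for all $\psi\in N$. Applying \eqref{eq:step} to $\Sigma=N-\varphi$ and $x^*=\varphi$, we get $m_j\ge\nu(\varphi)+2$. Thus $m_j\ge m_{j+1}+2$, and therefore $c\ge2n$. This proves \eqref{eq:height}.

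(c) The measures are equivalent in $c_0$ by Theorem~\ref{T:A}. Conversely, let $X$ be a separable infinite-dimensional $L^1$-predual with $\kappa(X)<\infty$. If $X^*$ were non-separable, $X$ would contain $C(\{0,1\}^\en)$ by \cite[Theorem 2.3]{LL}, contrary to Lemma~\ref{L:James}. So $X^*$ is separable, and $X$ is isomorphic to an M-embedded space by Theorem~\ref{T:main}. By a theorem of Godefroy and Li \cite{GL}, a separable infinite-dimensional $\mathcal L^\infty$-space with this property is isomorphic to $c_0$.\qed

\medskip

We finish by showing that condition (iv) of Theorem~\ref{T:main} is strictly stronger than being isomorphic to an M-embedded space.

\begin{example}\label{ex}
The measures are not equivalent in the dyadic VMO space, although it is isomorphic to a subspace of $K(\ell^2)$, and hence to an M-embedded space.
\end{example}

\begin{proof}
Let $H^1_d$ be the space of real families $y=(y_I)$, indexed by the dyadic subintervals of $[0,1)$, for which
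$$\norm y=\int_0^1Sy<\infty,\qquad\text{where }Sy=\Bigl(\sum_Iy_I^2\,1_I\Bigr)^{1/2}.$$
The dyadic VMO space $X$ is the closure of the finitely supported families in $(H^1_d)^*$, with the pairing $\langle x,y\rangle=\sum x_Iy_I\abs I$. Coordinate projections are contractive, so a finitely supported $y$ has the same norm in $H^1_d$ and in $X^*$. Also $\abs{x_I}\le\norm x$ for $x\in X$.

By the dyadic $H^1$--BMO duality and the Carleson embedding theorem (see \cite{Mu,Per}), $\norm x$ is equivalent to the norm of the paraproduct $f\mapsto\sum_Ix_I\bigl(\frac1{\abs I}\int_If\bigr)h_I$ on $L^2[0,1]$. Here $h_I$ is the Haar function with $\abs{h_I}=1_I$. Finitely supported families give operators of finite rank, so $X$ embeds into $K(\ell^2)$. Subspaces of $K(\ell^2)$ are M-embedded \cite[Section III.1]{HWW} and have separable duals.

For $N\ge2$ let $\Sigma_N$ be the set of finitely supported $y$ such that $Sy\le1$, $\norm y\ge\frac12$, and $y_I=0$ whenever $\abs I>2^{-N}$. We claim that $0$ is in the Mackey closure of $\Sigma_N$. Let $W\subset X$ be weakly compact and $\ep>0$. The functions $g_n(x)=\max\{\abs{x_I}\setsep\abs I=2^{-n}\}$ are weakly continuous and uniformly bounded on $W$, and they tend to $0$ pointwise. So they are weakly null in $C(W)$, and some convex combination $\sum_{n\ge N}\lambda_ng_n$ is smaller than $\ep$ on $W$.

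Going from left to right and from longer intervals to shorter ones, choose pairwise disjoint dyadic intervals, exactly $\lfloor2^n\lambda_n\rfloor$ of them of length $2^{-n}$ for each $n\ge N$. Let $y_I=1$ for these intervals and $y_I=0$ otherwise. Then $Sy\le1$ and $\norm y\ge1-2^{1-N}\ge\frac12$. Moreover, $\abs{\langle x,y\rangle}\le\sum\lambda_ng_n(x)<\ep$ for $x\in W$. This proves the claim.

Suppose that a seminorm $\nu\le c\norm\cdot$ satisfies \eqref{eq:M}. Using \eqref{eq:step} repeatedly, we find disjointly supported $y_1,\dots,y_k$ with $Sy_j\le1$ and $\nu(y_1+\dots+y_k)\ge k/3$. But $\norm{y_1+\dots+y_k}\le\sqrt k$, so $k\le9c^2$ for all $k$. This is impossible, and $\kappa(X)=\infty$ by Theorem~\ref{T:constant}.
\end{proof}

\begin{remark}
Our results do not solve Problem~\ref{P:1} for non-separable spaces or for general spaces containing $\ell^1$. Separability is used in both directions of the proof. For spaces containing $\ell^1$ a criterion must have a different form, because $\ell^1$ and $L^1[0,1]$ contain no flat set and yet satisfy $\omega=\wk$.
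\end{remark}

\end{document}
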